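# 2-Tori acting on simple groups of finite Morley rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 2-torus acting faithfully on a simple group of finite Morley rank and degenerate type has Prüfer rank bounded by an absolute constant. The same bound holds for the Prüfer rank of a simple group of odd type with trivial Weyl group. It follows that a simple $L^*$-group of odd type and large Prüfer rank is algebraic or has a strongly embedded subgroup. The proof combines computations in dihedral groups with a Sylvester–Gallai theorem.

## 1. Introduction

A group of finite Morley rank carries a dimension on its definable sets, but no topology, no tangent space, and no way of counting. The Algebraicity Conjecture of Cherlin and Zilber predicts that the dimension is enough: an infinite simple group of finite Morley rank should be an algebraic group over an algebraically closed field.

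What is known is organized by the connected component of a Sylow 2-subgroup. If this contains an infinite elementary abelian subgroup, the simple group is algebraic [ABC]. Otherwise it is either a nontrivial 2-torus $\mathbb Z(2^\infty)^r$ (*odd type*, of Prüfer rank $r$) or trivial (*degenerate type*). Borovik, Burdges and Cherlin showed that connected groups of degenerate type have no involutions [BBC]. Very little else is known about them.

The first of these cases could be settled without understanding degenerate groups, because a unipotent 2-group cannot act on one nontrivially. No such statement has been available for 2-tori. For this reason the classification in odd type has mostly been carried out for $K^*$-groups, whose proper simple sections are all assumed algebraic. Such a group is algebraic if its Prüfer rank is at least three [Bu2].

In [BBC] the authors look forward to removing the $K^*$-hypothesis, and ask whether a simple group of degenerate type can have an involutory automorphism. Actions of 2-tori have since been excluded for linear groups [BoBu] and studied in groups with solvable local subgroups [DJ]. As far as we know, there has been no general bound on their Prüfer rank independent of the Morley rank. We obtain one. Throughout, $r_0=4^{24}$.

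**Theorem 1.** *Let $G$ be an infinite simple group of finite Morley rank and degenerate type, and $T$ a 2-torus in a definable group of automorphisms of $G$. Then $T$ has Prüfer rank less than $r_0$.*

The same proof gives a form of Burnside's transfer theorem in large rank, in a setting where there is no transfer map.

**Theorem 2.** *Let $G$ be a simple group of finite Morley rank and odd type, with a maximal 2-torus $T$ of Prüfer rank at least $r_0$. Then $N_G(T)>C_G(T)$.*

Neither theorem makes any assumption on the sections of $G$.

A group of odd type is an *$L^*$-group* if each of its proper definable infinite simple sections is algebraic or of degenerate type. A counterexample to the Algebraicity Conjecture which has least rank among those with involutions is such a group. Burdges and Cherlin [BC2, Ch] show that a simple $L^*$-group of Prüfer rank at least three is algebraic or has a strongly embedded subgroup, under an additional hypothesis: definable automorphism groups of its degenerate simple sections must have degenerate type. In large rank we remove that hypothesis.

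**Theorem 3.** *A simple $L^*$-group of odd type and Prüfer rank greater than $r_0$ is either algebraic or has a definable strongly embedded subgroup.*

Theorems 1 and 2 are instances of one statement. Call a group *fusion-free* if conjugate 2-elements which lie in a common 2-subgroup are always equal.

**Theorem 4.** *Let $T$ be a 2-torus in a fusion-free group of finite Morley rank, acting faithfully on an infinite definable simple section. Then $T$ has Prüfer rank less than $r_0$.*

The proof runs as follows. In a fusion-free group the dihedral calculations of [BBC] yield a substitute for the weight space decomposition under $T$. The weights are points of a projective space over $\mathbb Q_2$, and two weight subgroups commute when the line joining them carries no third weight. In high dimension, the Sylvester–Gallai theorem provides subspaces which contain very few weights. We use it once to control outer automorphisms (§6), and once to produce a section resembling a compact unitary group (§7). In a unitary group the Weyl group would fuse involutions, and a rank computation shows that our section cannot avoid this.

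We do not settle the question of [BBC] for a single involution, or for tori of small rank, and we do not eliminate the second alternative in Theorem 3. No attempt has been made to optimize $r_0$.

Notation and uncited basic facts are from [BN, ABC]. In particular $d(X)$ is the smallest definable subgroup containing $X$. Simple groups are infinite. A *chief factor* is a minimal connected definable invariant factor. It is abelian, or becomes a product of simple groups on dividing by a finite center, which we do without comment. A perfect group centralizing all factors of a normal series of $H$ centralizes $H$.

## 2. Groups without fusion

The 2-subgroups of a fusion-free group are abelian. A simple algebraic group is never fusion-free.

**Lemma 2.1.**

1. *Definable sections and finite direct products of fusion-free groups are fusion-free.*
2. *An extension of a group without involutions by an abelian group is fusion-free.*
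3. *A connected group of odd type in which $N(T)=C(T)$, for $T$ a maximal 2-torus, is fusion-free.*

*Proof.* In (1) only quotients by a normal subgroup $K$ need comment. Sylow 2-subgroups of the quotient are images of Sylow 2-subgroups $P$ [PW]. Suppose $t,t'\in P$ are conjugate modulo $K$. Some conjugate of $t$ lies in $t'K$. By Sylow's theorem in $K\langle t'\rangle$ we may take it in $P$, and then it equals $t$.

Part (2) is immediate. In (3), $C(T)$ is connected [AB], and $C(T)/d(T)$ has no involutions [BBC]. So $T$ is a Sylow 2-subgroup, and $N(T)$ controls its fusion. ∎

Thus Theorem 4 implies Theorems 1 and 2. Part (3) also applies to connected solvable groups of odd type, where $C(T)$ contains a Carter subgroup and is therefore self-normalizing [Fr].

If $E$ normalizes $H$ in a fusion-free group $\Gamma$, then $H\rtimes E$ embeds in $\Gamma\times\Gamma$. So we may divide by the kernel of an action whenever convenient. For the rest of this section all groups, with the groups acting on them, are fusion-free.

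For an involution $a$ acting on a definable group $H$, put $X_a(H)=\{[a,h]:h\in H\}$. The next lemma adapts [BBC, §§5, 9].

**Lemma 2.2.**

1. *If $x\in X_a(H)$, then $d(x)$ is uniquely 2-divisible, is inverted by $a$, and is contained in $X_a(H)$.*
2. *Each element of $H$ is uniquely a product $cx$ with $c\in C_H(a)$ and $x\in X_a(H)$.*
3. *If $\{1,a,b,c\}$ is a four-group acting on $H$, then $H=C_H(b)C_H(c)C_H(a)$.*

*Proof.* Let $a'$ be any involution and $D=d(aa')$. Then $a$ inverts $D$. As 2-subgroups are abelian, $D=D_0\times\langle t\rangle$ with $D_0$ uniquely 2-divisible and $t^2=1$. Some $z\in D_0$ conjugates $a'$ to $at$, which commutes with $a$.

If $a'=a^h$, this forces $t=1$. Since $[a,y]=y^2$ for $y\in D$, we obtain (1). The square root $x$ of $[a,h]$ in $D$ satisfies $a^x=a^h$, and this gives (2).

For (3), take $a'=b^h$. Then $z\in H$, and $b^{hz}=at$ commutes with $a$. The square root $w$ of $bb^{hz}$ lies in $C_H(a)$, and $b^w=b^{hz}$. Thus $hzw^{-1}\in C_H(b)$, while $z$ centralizes $t=c^w$. Hence $h\in C_H(b)C_H(c)w$. ∎

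Let $B$ be an abelian 2-group acting on $H$. Applying (1) and (2) along a chain of centralizers, we find that $C_H(B)$ is connected if $H$ is, and that it covers the centralizer of $B$ in any invariant quotient. In particular $H=[H,B]C_H(B)$. A normal subgroup centralized by $B$ is centralized by $[H,B]$.

**Lemma 2.3.** *Let $B\le S$ be abelian 2-groups acting on a definable group $H$. Then $[H,B]$ is generated by the groups $[C_H(S'),B]$, where $S/S'$ is locally cyclic.*

*Proof.* Let $D$ be the group they generate. It suffices to show that $H=DC_H(B)$, and we use induction on the rank and degree of $H$. We may assume that $S$ acts faithfully, that $B\neq1$, and that $S$ is not locally cyclic.

Take a four-group $V=\{1,a,b,c\}\le S$ with $a\in B$. The induction hypothesis gives $C_H(v)\subseteq DC_H(B,v)$ for $v=a,b,c$. Both $C_H(B,b)$ and $C_H(B,c)$ lie in $C_H(V)$. Therefore
$$H=C_H(b)C_H(c)C_H(a)=DC_H(c)C_H(a)=DC_H(a)=DC_H(B).\qquad∎$$

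Let $S$ be a 2-torus of Prüfer rank $s$. Then $\operatorname{Hom}(S,\mathbb Z(2^\infty))\otimes\mathbb Q$ is an $s$-dimensional vector space over $\mathbb Q_2$. We call the points of the associated projective space *directions*. A projective subspace $F$ corresponds to the largest subtorus $S_F$ which it annihilates. For a connected group $H$ on which $S$ acts, and a direction $\delta$, put
$$H_\delta=[C_H(S_\delta),S].$$

**Lemma 2.4.**

1. *Only finitely many $H_\delta$ are nontrivial. For a subtorus $S'$ we have $[H,S']=\langle H_\delta:S'\not\le S_\delta\rangle$.*
2. *If $\delta$ lies on the line $\ell$, then $\langle H_\gamma:\gamma\in\ell\setminus\{\delta\}\rangle$ is normal in $C_H(S_\ell)$.*
3. *If $H_\gamma=1$ for all $\gamma\in\ell\setminus\{\delta,\delta'\}$, where $\delta\ne\delta'$ lie on $\ell$, then $[H_\delta,H_{\delta'}]=1$.*

*Proof.* If $S$ induces a group containing a four-group, each $S_\delta$ induces one of its three involutions, and finiteness follows by induction on the rank of $H$. Otherwise at most one $H_\delta$ is nontrivial. The formula in (1) is Lemma 2.3.

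The group in (2) is $[C_H(S_\ell),S_\delta]$. In (3), $H_\delta$ is normal in $C_H(S_\ell)$ and centralized by $S_\delta$. So it is centralized by $[C_H(S_\ell),S_\delta]=H_{\delta'}$. ∎

For abelian $H$ this gives $H=C_H(S)\oplus\bigoplus_\delta H_\delta$. If moreover $H=[H,S]$, then $H$ is uniquely 2-divisible and $C_H(S)=1$.

As $\mathbb Q_2$ embeds in $\mathbb C$, the following theorem applies to sets of directions. The case $k=2$ is due to Kelly.

**Fact 2.5** (Geelen and Kroeker [GK]). *Let $k\ge2$, and let $\Delta$ be a finite set of points of a complex projective space spanning a vector space of dimension at least $4^{k-1}$. Then $\Delta$ contains $k$ independent points whose span contains no other point of $\Delta$.*

The final contradiction will come from the next lemma.

**Lemma 2.6.** *Let the four-group $V=\{1,b_1,b_2,b_3\}$ act on a connected group $H$. Put $X_i=X_{b_j}(C_H(b_i))$, where $j\neq i$. If all three sets $X_i$ are nontrivial, then for some $i\ne j$ a nontrivial element of $X_i$ commutes with a nontrivial element of $X_j$.*

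*Proof.* Suppose not. Put $m_i=\operatorname{rk}X_i$, so that $m_i>0$, and number the involutions so that $m_3$ is largest. The set $X=X_{b_3}(H)$ has degree one. By Lemma 2.2 we have $H=C_H(b_3)X_1X_2$, so $\operatorname{rk}X\le m_1+m_2$.

The map $X_3\times(X_1\setminus\{1\})\to X$ given by $(u,x)\mapsto x^u$ is injective. Indeed, suppose $x^u=x'^{u'}$ and put $h=u'u^{-1}$. Then $b_1$ and $b_1^h$ both centralize $x$. So the element $[b_1,h]$ of $X_3$ centralizes $x$, and is trivial. Thus $h\in C_H(V)$, and $u=u'$ by Lemma 2.2(2).

The image of this map has rank $m_1+m_3$, so it is generic in $X$. The same holds with $X_2$ in place of $X_1$, and the two images meet. Hence some $x\in X_1\setminus\{1\}$ is inverted by a conjugate $b_1^h$. Then $y=[b_1,h]$ inverts $x$. But $y\in d(y^2)$, so $y$ centralizes $x$. Thus $x^2=1$, contrary to Lemma 2.2(1). ∎

## 3. Small sections

In this section and the next, the ambient group is either fusion-free or of odd type, and $T$ is a 2-torus in it.

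*From now on, subgroups and sections are definable, connected and $T$-invariant unless otherwise stated.*

In odd type we replace centralizers by their connected components. Centralizers of subtori then still cover centralizers in quotients, by a Frattini argument, and §2 applies to solvable sections.

For a simple section $Y$, let $T_Y$ be the largest subtorus centralizing $Y$, and let $\rho(Y)$ be the Prüfer rank of $T/T_Y$. Call $Y$ *active* if $\rho(Y)>0$.

**Lemma 3.1.** *If $H$ has no active simple section, then $[H,T]$ is nilpotent.*

*Proof.* The group $[H,T]$ centralizes the nonabelian chief factors of $H$, so it is solvable. As $[H,T]=[H,T,T]$, it lies in the derived subgroup of a connected solvable group. ∎

The following is a version of the nilpotent signalizer functor theorem of Borovik and Burdges (see [Bu1]).

**Lemma 3.2.** *Let $T$, of Prüfer rank at least 5, act faithfully on a simple group $G$. For each direction $\delta$ let $U_\delta=[U_\delta,T]$ be a subgroup of $C_G(T_\delta)$ normalized by $C_G(T)$. Assume:*

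*(a) for each proper subgroup $H$, the groups $[(U_\delta\cap H)^\circ,T]$ generate a nilpotent group $U(H)$;*

*(b) for each line $\ell$, the group $U_\ell=\langle U_\delta:\delta\in\ell\rangle$ satisfies $(U_\ell)_\delta=U_\delta$ for $\delta\in\ell$.*

*Then the $U_\delta$ generate a nilpotent group.*

*Proof.* Let $U_0$ be generated by the groups $C_{U_\ell}(T)$. Any two groups $U_\ell,U_{\ell'}$ centralize a common nontrivial subtorus, so by (a) they generate a nilpotent group. Thus $U_\ell C_{U_{\ell'}}(T)$ is a nilpotent normal subgroup of $U_\ell C_G(T)$. By Fitting's theorem, $U_\ell U_0$ is nilpotent.

Let $\Theta$ be the set of nilpotent subgroups $E$ with $C_E(T)\le U_0$ and $E_\delta\le U_\delta$ for all $\delta$. It contains each $U_\ell U_0$ and is closed under subgroups.

*A nilpotent group $E$ generated by members of $\Theta$ belongs to $\Theta$.* We show inductively that each lower central factor of $E$ is generated by images of members of $\Theta$. By bilinearity, the next factor is generated by images of groups $[P,Q]$ with $P\le U_\delta U_0$ and $Q\le U_{\delta'}U_0$. Such a group lies in some $U_\ell U_0$, as required. Taking centralizers in these abelian factors now gives $C_E(T_\delta)\le U_\delta U_0$, and the claim follows.

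*Two members of $\Theta$ contained in a proper subgroup $H$ generate a member of $\Theta$.* They lie in $U(H)(U_0\cap H)^\circ$. This group is nilpotent, since its second factor acts nilpotently on the groups generating the first.

Suppose two distinct maximal members $E_1,E_2$ of $\Theta$ have infinite intersection, and choose $I=(E_1\cap E_2)^\circ$ of maximal rank. The groups $N^\circ_{E_i}(I)$ properly contain $I$ and lie in the proper subgroup $N_G^\circ(I)$. So they lie in a common maximal member of $\Theta$. This must equal both $E_1$ and $E_2$, a contradiction.

Hence each nontrivial $U_\delta$ lies in a unique maximal member of $\Theta$. Any two of them lie in some $U_\ell$, so all lie in the same one. ∎

**Lemma 3.3.** *In a fusion-free group, every active simple section has an active simple section with $\rho\le4$.*

*Proof.* Take a minimal active simple section $Y$. If $\rho(Y)\ge5$, then Lemmas 3.1 and 3.2, with $U_\delta=Y_\delta$, show that $Y$ is nilpotent. ∎

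## 4. Linearity and growth

**Lemma 4.1.** *Let $K$ be a field of finite Morley rank, and $Q$ a connected definable Zariski dense subgroup of an adjoint simple algebraic group $\mathbf G(K)$. Then $Q$ is simple. If it contains an involution, it is algebraic.*

*Proof.* Put $\varepsilon_Q=\operatorname{rk}Q/\dim\mathbf G$. We use the Larsen–Pink inequality [LP, HW]: a definable subset of $Q$ whose Zariski closure has dimension $e$ has rank at most $\varepsilon_Qe$.

We recall its proof. Let $\lambda$ be the largest value of $\operatorname{rk}(a/M)/\operatorname{trdeg}(a/M)$, where $M$ is a model and $a$ is a point of $Q$ not in $M$. Choose $a$ attaining $\lambda$ with $e=\operatorname{trdeg}(a/M)$ maximal, and let $V$ be its locus. If $V\neq\mathbf G$, simplicity and density provide $g\in Q(M)$ with $\dim VV^g>e$. Take an independent copy $b$ of $a$, and put $c=ab^g$. Then
$$\operatorname{rk}(c/M)=2\lambda e-\operatorname{rk}(a/Mc)\ge2\lambda e-\lambda\bigl(2e-\operatorname{trdeg}(c/M)\bigr).$$
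So $c$ attains $\lambda$, contrary to the choice of $e$. Hence $V=\mathbf G$ and $\lambda\le\varepsilon_Q$.

A nontrivial definable normal subgroup of $Q$ is Zariski dense, and so is its connected component $N$. Take $1\neq x\in N$. The inequality for $C_Q(x)$ gives $\operatorname{rk}x^Q\ge\varepsilon_Q\dim x^{\mathbf G}$. Since $x^Q\subseteq N$, we also have $\operatorname{rk}x^Q\le\varepsilon_N\dim x^{\mathbf G}$. So $N=Q$, and $Q$ is simple.

A simple definable linear group is algebraic in positive characteristic [Po]. In characteristic zero it is Zariski closed or has no involutions [BoBu]. ∎

A *cover* is a subgroup $Z$ with an active nonalgebraic simple quotient $\bar Z$ onto which no proper subgroup of $Z$ maps. We write $T_Z$ and $\rho(Z)$ for $T_{\bar Z}$ and $\rho(\bar Z)$. By minimality, $Z$ is perfect, $Z=[Z,T]$, the torus $T_Z$ centralizes $Z$, and proper definable $T$-invariant normal subgroups of $Z$ map trivially to $\bar Z$.

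If $Z$ acts nontrivially on a simple section $Y$, then $[Z,T_Y]$ is such a normal subgroup. So $T_Y\le T_Z$.

*A cover $Z$ acts trivially in every definable linear representation of $Z\,d(T)$.* Otherwise $Z$ has nontrivial image in a simple adjoint quotient of the Zariski closure. By Lemma 4.1 the image of $Z\,d(T)$ there is simple, so it is $\bar Z$. It contains the nontrivial image of $T$, so it is algebraic, a contradiction.

**Lemma 4.2.** *Let $N$ act on an abelian section $V$. Suppose $N$ is generated by subgroups $K_1,\dots,K_k$, where $K_i$ is centralized by a subtorus $S_i$ with $V=[V,S_i]$. Then every cover in $N$ centralizes $V$.*

*Proof.* Write $V$ additively. For a subtorus $S$ with $V=[V,S]$, let $\mathcal O_S$ be the subring of $\operatorname{End}V$ generated by $d(S)$. Some finite subgroup $B\le S$ has no fixed points on $V$, so $\sum_{b\in B}b=0$.

For $v\in V^n$, the elements $sv-v$ with $s\in d(S)$ generate a definable connected group, by Zilber's indecomposability theorem. It contains $|B|v$ and hence $v$, so it equals $\mathcal O_Sv$. Thus $V^n$ is a Noetherian $\mathcal O_S$-module. Evaluating on generators of $V$, we also see that each element of $\mathcal O=\mathcal O_T$ is a sum of boundedly many elements of $\pm d(T)$. So $\mathcal O$ is definable.

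Let $R_i$ be the additive span of $d(T)K_i$ in $\operatorname{End}V$. This is a ring containing $\mathcal O$. Its elements commute with $S_i$, so they are determined by their values on a finite set of $\mathcal O_{S_i}$-generators of $V$. Hence $R_i$ embeds in some $V^n$, and is a finitely generated left $\mathcal O$-module.

Now $N$ is a product of finitely many of the $K_i$, with repetitions. So the span $R$ of $N\,d(T)$ is also a finitely generated left $\mathcal O$-module, and is therefore definable.

The group $d(T)$ acts on $R$ by left multiplication, with no trivial composition factor. The group $N\,d(T)$ acts by right multiplication, and the two actions commute. On each composition factor for the joint action, the acting group has infinite center. The action is therefore linear over a definable field [MP]. So a cover in $N$ acts trivially on each factor, hence on $R$, hence on $V$. ∎

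In particular, if $Z$ is a cover and $S\le T_Z$ is a subtorus, then $Z$ centralizes $[W,S]$ for every abelian section $W$ on which it acts.

**Lemma 4.3.** *Let $Z$ be a cover and $S\le T_Z$ a subtorus. Let $H=[H,S]$ be normalized, but not centralized, by $Z$. Then $H$ has a simple chief factor $Y$ on which both $Z$ and $S$ act nontrivially. This $Y$ is nonalgebraic, and $T_Y<T_Z$.*

*Proof.* We take chief factors with respect to $HZT$. Suppose there is no such $Y$, and let $W$ be a minimal normal subgroup contained in $H$. By induction $Z$ centralizes $H/W$.

If $S$ centralizes $W$, then $W$ is central in $H$. For $z\in Z$, the map $h\mapsto[h,z]$ is then an $S$-equivariant homomorphism $H\to W$. It is trivial since $H=[H,S]$.

Suppose $S$ acts nontrivially on $W$. If $W$ is nonabelian, $Z$ centralizes it by assumption. If $W$ is abelian, then $C_W(Z)$ is $H$-invariant and contains $[W,S]$, so again $Z$ centralizes $W$. As $Z$ is perfect, it centralizes $H$, a contradiction.

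Finally, a connected definable group of automorphisms of a simple algebraic group consists of inner automorphisms. So if $Y$ were algebraic, $Z\,d(T)$ would have a linear representation nontrivial on $Z$. ∎

**Lemma 4.4.** *In a fusion-free group, a simple section $Y$ has simple sections with every value of $\rho$ between 4 and $\rho(Y)$.*

*Proof.* By Lemma 3.3 it suffices to increase $\rho$ by one. Let $Z\le Y$ be a cover with $\rho(Z)<\rho(Y)$, and put $S=T_Z$. Then $Y=[Y,S]$, so $Z$ fails to centralize $Y_\gamma$ for some direction $\gamma$ of $S$. Lemma 4.3, applied to $Y_\gamma$, gives a simple section $Y'$ with $T_{Y'}=S_\gamma$. ∎

## 5. Modules

In §§5–7 the ambient group is fusion-free, so no simple section is algebraic.

**Proposition 5.1.** *A cover $Y$ with $\rho(Y)\ge6$ centralizes every abelian section $W$ on which it acts.*

*Proof.* Replace $T$ by a subtorus of Prüfer rank 6 acting on $\bar Y$ with finite kernel, and $Y$ by a cover of $\bar Y$ for that torus. Suppose the result false. We may assume that $Y$ acts faithfully on $W$.

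We first reduce to a module with two directions. By Lemma 4.4 there are covers $Z\le Y_1\le Y$ with $\rho(Z)=4$ and $\rho(Y_1)=5$. Put $S=T_Z$. It has Prüfer rank 2, and $T_{Y_1}=S_\alpha$ for a direction $\alpha$ of $S$. As $Y=[Y,S_\alpha]$, there is a direction $\beta\ne\alpha$ with $[Z,Y_\beta]\ne1$.

Let $Z^*$ be the normal closure of $Z$ in $C_Y(S_\beta)$, and put $U=\langle Y_1,Z^*\rangle$. By Lemma 4.2, $Y_1$ centralizes $[W,S_\alpha]$ and $Z^*$ centralizes $[W,S_\beta]$. So $U$ normalizes
$$W^*=C_W(S)+W_\alpha+W_\beta$$
and centralizes $W_\delta$ for $\delta\ne\alpha,\beta$.

The simple factor of $Y_\beta$ provided by Lemma 4.3 is covered by $[Z,Y_\beta]\le Z^*$, and hence by $[Z^*,S]=[Z^*,S_\alpha]$. So $Y_1$ does not centralize $[U,S_\alpha]$. By Lemma 4.3 again, $U$ contains a cover $U_1$ with $T_{U_1}=1$.

Let $W'$ be a composition factor of $W^*$ under $U_1T$ on which $U_1$ acts nontrivially. Let $E$ be the image of $U_1d(T)$ in $\operatorname{Aut}W'$. The torus $S$ acts on $W'$ with finite kernel. Let $a,b\in E$ be the involutions induced by $S_\alpha,S_\beta$ respectively, and put $c=ab$. Then
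$$W_a=[W',a]\le W'_\beta,\qquad W_b=[W',b]\le W'_\alpha,\qquad V=[W',c]=W_a\oplus W_b.$$
Put $N=[C_E(c),a]$. We compute $[V,N]$ in two ways.

By Lemma 2.3, $N$ is generated by the groups $[C_E(c,S_\delta),a]$. These are trivial for $\delta=\alpha,\beta$, and for every other $\delta$ we have $V=[V,S_\delta]$. By Lemma 4.2, applied with $S$ in place of $T$, the group $\bar N$ induced by $N$ on $V$ has no $S$-active simple section. So $V\rtimes\bar N=[V\rtimes\bar N,S]$ is nilpotent by Lemma 3.1. Thus $[V,N]<V$.

On the other hand, let $e$ be the projection of $W'$ onto $W_a$ along $C_{W'}(a)$, and let $g\in E$. Write $g=g_1g_2g_3$ with $g_1\in C_E(a)$, $g_2\in C_E(c)$ and $g_3\in C_E(b)$, acting on the left. Then:

- $g_3$ preserves $W_b$.
- $eg_2W_b\subseteq[V,N]$. Indeed $g_2\in NC_E(a,b)$, the projection $e$ kills $W_b$, and $[V,N]$ is $a$-invariant.
- $g_1$ commutes with $e$, and acts on $W_a$ as an element of $C_E(a,b)$. Indeed $b$ centralizes $W_a$, and hence so does $[C_E(a),b]$.

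Therefore $egW_b\subseteq[V,N]$. By irreducibility $W'=\sum_g gW_b$, so $W_a\le[V,N]$. By symmetry $W_b\le[V,N]$, since $a$ and $b$ act alike on $C_E(c)$. This is a contradiction. ∎

## 6. Balance

The groups we consider may have simple groups of outer automorphisms, and we have no Schreier conjecture to prevent it. The next result serves in its place.

**Proposition 6.1.** *Let $Z$ be quasisimple with $\rho(Z)\ge20$, and let $B$ be an abelian 2-group centralizing $Z$ and $T$. Let $H$ be a section on which $Z$ and $B$ act. If $Z$ centralizes $C_H(B)$, then $Z$ centralizes $H$.*

*Proof.* Take a counterexample $(H,B)$ with $H$ of minimal rank. The hypothesis passes to invariant sections. So $H$ is a chief factor, and is nonabelian by Proposition 5.1. Thus $H$ is a product of simple groups permuted transitively by $B$. The group $C_H(B)$ projects onto $C_Y(N_B(Y))$ for each factor $Y$. By minimality, $H=Y$ is simple.

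Let $a\in B$ induce an involution on $Y$. By minimality $Z$ centralizes $C_Y(a)$, so we may take $B=\langle a\rangle$. Below, all subgroups are also $a$-invariant. Put $M=C_Y^\circ(Z)$. Again by minimality, $M$ contains every proper $Z$-invariant subgroup of $Y$. Hence
$$1\ne P\le M\quad\Longrightarrow\quad N_Y^\circ(P)\le M.\tag{1}$$
A nonabelian subgroup $P$ is not inverted by $a$, so $1\neq C_P(a)\le M$. Therefore
$$P\text{ nonabelian}\quad\Longrightarrow\quad C_Y^\circ(P)\le M.\tag{2}$$

By Lemma 3.3 there is a subtorus $S$ of corank at most 4 such that $C_Y(S)$ contains a cover. Let $P_0$ be generated by all covers in $C_Y(S)$. Let $\Delta$ be the set of directions $\delta$ of $S$ with $Y_\delta\not\le M$.

If a subtorus $S'\le S$ is annihilated by $\Delta$, then the normal subgroup $[Y,S']$ lies in $M$. So $S'\le T_Y\le T_Z$. Thus $\Delta$ spans a vector space of dimension at least 16. By Fact 2.5, there are independent $\delta_1,\delta_2,\delta_3\in\Delta$ whose plane contains no other point of $\Delta$.

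If $Y_{\delta_1}$ were abelian, $P_0$ would centralize it by Lemma 4.2, contrary to (2). So $Y_{\delta_1}$ is nonabelian, and by (2) it does not commute with $Y_{\delta_2}$. By Lemma 2.4(3), the line $\delta_1\delta_2$ contains a third point $\beta$ with $Y_\beta\ne1$.

The line $\ell=\beta\delta_3$ meets $\Delta$ only in $\delta_3$. So $\langle Y_\gamma:\gamma\in\ell\setminus\{\delta_3\}\rangle$ is a nontrivial subgroup of $M$. By Lemma 2.4(2) it is normalized by $Y_{\delta_3}$. This contradicts (1). ∎

We deduce an analog of the $L$-balance theorem of Gorenstein and Walter.

**Corollary 6.2.** *Let $Z$ and $B$ be as above. Let $H$ be a $B$-invariant subgroup with $Z\trianglelefteq C_H(B)$, and let $\hat Z$ be the normal closure of $Z$ in $H$. Then $\hat Z$ is perfect, and modulo its center it is a product of simple groups permuted transitively by $B$. In particular $\hat Z=\langle Z^{\hat Z}\rangle$, and $\hat Z$ is quasisimple if $B$ is a torus.*

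*Proof.* Let $R$ be maximal among the proper $B$-invariant subgroups of $\hat Z$ which are normal in $H$. Then $[Z,C_R(B)]\le Z\cap R$, which is central in $Z$. By the three subgroups lemma $Z$ centralizes $C_R(B)$, and so it centralizes $R$. Thus $R$ is central in the perfect group $\hat Z$, and $\hat Z/R$ is a chief factor. ∎

## 7. Proof of Theorem 4

Suppose toward a contradiction that $T$ acts faithfully on a simple section $G$, and has Prüfer rank at least $r_0$.

### Construction of a frame

By Lemma 4.4, $G$ has a simple section $Y$ with $\rho(Y)=20$. Put $S=T_Y$. It has Prüfer rank at least $4^{23}$.

In a chief series of $C_G(S)$, take the lowest simple factor $H/R$ with $\rho\ge20$, and a cover $Z_0\le H$ of it. Then $Z_0$ centralizes the abelian factors below $R$ by Proposition 5.1, and the simple ones because they have smaller $\rho$. So $Z_0$ centralizes $R$. Thus $Z_0=C_H(R)'$ is quasisimple and normal in $C_G(S)$.

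Let $\Delta$ be the set of directions $\gamma$ of $S$ with $[Z_0,G_\gamma]\ne1$. It spans all directions, since $G=[G,S']$ for every nontrivial subtorus $S'$. By Fact 2.5, choose independent $\gamma_1,\dots,\gamma_{24}\in\Delta$ whose span $F$ contains no other point of $\Delta$. Choose subtori $S_i\le S$ of Prüfer rank one, with $S_i\le S_{\gamma_j}$ exactly when $i\neq j$.

Let $Q_i$ be the normal closure of $Z_0$ in $C_G(S_{\gamma_i})$, and put $N=\langle Q_1,\dots,Q_{24}\rangle$. By Corollary 6.2, the $Q_i$ and $N$ are quasisimple. The torus $S_i$ centralizes $Q_j$ for $j\ne i$. It acts nontrivially on $Q_i$, since $G_{\gamma_i}$ does.

Suppose that $\delta\in F$ lies on none of the lines $\gamma_i\gamma_j$. For each $i$, the line $\ell=\delta\gamma_i$ meets $\Delta$ only in $\gamma_i$. So $Z_0$ centralizes the normal subgroup $\langle G_\gamma:\gamma\in\ell\setminus\{\gamma_i\}\rangle$ of $C_G(S_\ell)$, and hence so does $Q_i$. Thus $G_\delta$ centralizes $N$.

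Replace $N$ by its simple quotient. Now every $\delta$ with $N_\delta\ne1$ is nontrivial on at most two of the $S_i$.

For $i=1,\dots,4$, let $a_i$ be the involution induced on $N$ by $S_i$, and put $A=\langle a_1,\dots,a_4\rangle$. Let $Z$ be the normal closure of $Z_0$ in $C_N(A)$. It is quasisimple by Corollary 6.2, and it contains $Q_5,\dots,Q_{24}$. *We now replace $T$ by $S_5\cdots S_{24}$.* Then $\rho(Z)=20$.

For a nontrivial character $\chi$ of $A$ and a definable $A$-invariant group $H$, put $H_\chi=X_a(C_H(\ker\chi))$, where $\chi(a)=-1$. The *support* of $\chi$ is $\{i:\chi(a_i)=-1\}$. We write $H_{ij}$ for $H_\chi$ if the support is $\{i,j\}$, and $H_{0i}$ if it is $\{i\}$.

By Lemma 2.3, $\langle N_\chi\rangle$ is generated by subgroups of those $N_\delta$ for which $\delta$ is nontrivial on $S_i$ for every $i$ in the support of $\chi$. This yields the first two clauses of the following.

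> **(†)** (i) $N_\chi$ is trivial if the support of $\chi$ has more than two elements.
>
> (ii) For $i,j\ge1$, the set $N_{ij}$ is centralized by $T$, and hence by $Z$.
>
> (iii) $Z$ centralizes none of the sets $N_{0i}$.

In (ii), note that $\langle N_\chi\rangle$ is normal in $C_N(\ker\chi)$, and that $Z=[Z,T]$. Clause (iii) holds because $Q_i=[Q_i,a_i]$ contains $Z_0$.

Lemma 2.3 also gives $[H,a]=\langle H_\chi:\chi(a)=-1\rangle$. So (i), with the argument of Lemma 2.4(3), shows that
$$[N_{ij},N_{kl}]=1\quad\text{for disjoint pairs }\{i,j\},\{k,l\}\subseteq\{0,\dots,4\}.\tag{3}$$

One may picture a unitary group acting on an orthogonal sum $V_0\oplus\dots\oplus V_4$, with $Z$ acting on $V_0$ and with $N_{ij}$ mixing $V_i$ and $V_j$. Our aim is to cut $V_1,V_2,V_3$ down to lines.

### Extensions

Subgroups are now $A$-invariant as well, and the letters $i,j,k$ denote distinct nonzero indices. Put $C_i=C_N(a_l:l\ne i)$. An *$i$-extension* is a subgroup $U$ with
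$$Z\le U\le C_i,\qquad U=\langle Z^U\rangle=[U,a_i].$$
Such a group is perfect, and is generated by $U_{0i}$.

If $Z\le H$, then Corollary 6.2 applies to the normal closure of $Z$ in $C_H(a_l:l\neq i)$. Either this closure is $Z$, and $Z$ centralizes $H_{0i}$, or it is an $i$-extension. In particular $N$ contains an $i$-extension for each $i$.

**Lemma 7.1.** *No $i$-extension centralizes $N_{ij}$.*

*Proof.* Suppose $U$ does. Take a $k$-extension $U'$, and put $J=\langle U,U'\rangle$. By (3), $J$ centralizes $N_{ij}$. As $J=\langle Z^J\rangle$, we have $J=[J,a_i]=\langle J_{0i},J_{ik}\rangle$.

Let $L=\langle N_{0j},N_{ij}\rangle=[C_N(a_l:l\ne i,j),a_j]$. Then $J_{0i}$ normalizes $L$, and by (3) $J_{ik}$ centralizes it. So the normal closure $D$ of $J_{ik}$ in $J$ centralizes $L$. But $a_k$ centralizes $J/D$, so $Z\le U'=[U',a_k]\le D$. This contradicts (†)(iii). ∎

For $y\in N_{ij}$ and an $i$-extension $U$, let $U^{\langle y\rangle}$ denote the group generated by the conjugates of $U$ under $\langle y\rangle$. It is invariant under $T$ and $A$.

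**Lemma 7.2.** *If $U^{\langle y\rangle}$ contains no $j$-extension, then $y$ centralizes $U$.*

*Proof.* Put $J=U^{\langle y\rangle}$. Then $Z$ centralizes $J_{0j}$ and $J_{ij}$, and hence the normal subgroup $[J,a_j]$. Since $J=\langle Z^J\rangle$ is perfect, it follows that $a_j$ centralizes $J$. So $y^2=[a_j,y]$ centralizes $J$, and $y\in d(y^2)$. ∎

For $i=1,2,3$, consider the groups $C^\circ_{C_i}(W)$ with $W\subseteq N_{i4}$. They contain $Z$ and are invariant under $T$ and $A$. Choose $W_i$ so that $G_i=C^\circ_{C_i}(W_i)$ is minimal subject to containing an $i$-extension. Let $U_i$ be the normal closure of $Z$ in $G_i$. It is the largest $i$-extension in $G_i$. Put
$$H=\langle U_1,U_2,U_3\rangle.$$
By (3), $H$ centralizes each $W_i$. Hence $H_{0i}\subseteq G_i$, and every $i$-extension in $H$ lies in $U_i$. From now on $\{i,j,k\}=\{1,2,3\}$.

**Lemma 7.3.** *If $y\in N_{ij}$ centralizes an $i$-extension $U\le U_i$, then it centralizes $U_i$.*

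*Proof.* Let $M=d(y,N_{j4})$, which need not be connected. It is $A$-invariant, and is centralized by $a_k$ and $a_ia_ja_4$. So $[M,a_4]=\langle M_{i4},M_{j4}\rangle$.

The group $U$ centralizes $M$. By the minimal choice of $G_i$, it follows that $G_i$ centralizes $M_{i4}$. With (3), this shows that $U_i$ centralizes $[M,a_4]$. The latter group is normalized by $y$ and contains $N_{j4}$. So $U_i^{\langle y\rangle}$ centralizes $N_{j4}$. By Lemma 7.1 it contains no $j$-extension, and Lemma 7.2 applies. ∎

**Lemma 7.4.** *The set $H_{ij}$ is not central in $H$. An element of $H_{ij}$ which centralizes $U_i$ is central in $H$.*

*Proof.* Put $E=\langle U_i,U_k\rangle$. Then $E=[E,a_i]=\langle E_{0i},E_{ik}\rangle$, and $E_{0i}$ normalizes $U_i$. If $E_{ik}$ centralized $U_i$, then $U_i$ would be normal in $E=\langle Z^E\rangle$. This is impossible, as $a_k$ acts nontrivially on $E$. By symmetry the first assertion follows.

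Now let $y\in H_{ij}$ centralize $U_i$. It also centralizes $U_k$, and hence $E$. So $E_{ik}$ commutes with both $y$ and $U_j$, and therefore with $U_j^{\langle y\rangle}$. If $U_j^{\langle y\rangle}$ contained an $i$-extension, Lemma 7.3 would show that $E_{ik}$ centralizes $U_i$. So it contains none, and $y$ centralizes $U_j$ by Lemma 7.2. ∎

We can now finish. Let $x\in H_{ij}$ and $y\in H_{ik}$ commute modulo $Z(H)$, with $x\notin Z(H)$. By Lemmas 7.4 and 7.2, $U_j^{\langle x\rangle}$ contains an $i$-extension. The element $y$ centralizes $U_j$, and therefore $U_j^{\langle x\rangle}$. By Lemma 7.3 it centralizes $U_i$, and by Lemma 7.4 it is central.

Let $\bar H=H/Z(H)$. The four-group $\langle a_1,a_2\rangle$ acts on the connected group $C_{\bar H}(a_1a_2a_3)$. The three sets of Lemma 2.6 are the images of $H_{12}$, $H_{13}$ and $H_{23}$. They are nontrivial, and nontrivial elements of different sets never commute. This contradicts Lemma 2.6 and proves Theorem 4. ∎

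## 8. $L^*$-groups

We turn to Theorem 3. Let $G$ be a simple $L^*$-group of odd type, and $T$ a maximal 2-torus, of Prüfer rank greater than $r_0$. The conventions of §3 apply, and $\sigma(H)$ denotes the connected solvable radical of $H$. The new point is Lemma 8.3. The rest follows the pattern of the $K^*$ theory [BBN, Bu2, BB] and of [BC2].

**Lemma 8.1.** *If $H$ is a proper subgroup and $S\le T$ is a nontrivial subtorus, then $H$ is generated by the groups $C_H(S_\delta)$.*

*Proof.* As these centralizers cover quotients, it suffices to treat chief factors. For abelian and degenerate factors we use Lemma 2.4. On an algebraic factor, $S$ acts through a maximal torus, and each root subgroup is centralized by some $S_\delta$. ∎

Let $M$ be generated by the groups $C_G(T_\delta)$. By Lemma 8.1 it contains every proper connected definable $T$-invariant subgroup. So $M$ is determined by any one of its maximal 2-tori.

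**Lemma 8.2.** *If $M<G$, then $N_G(M)$ is strongly embedded.*

*Proof.* Every involution $k$ lies in a maximal 2-torus [BC1]. So $C^\circ(k)$ lies in a unique conjugate $M_k$ of $M$. It suffices to show that $M_k=M$ whenever $k$ normalizes $M$.

Suppose first that $k$ centralizes a nontrivial 2-torus $S\le M$. Then $C(S)\le M$. A maximal 2-torus of $C^\circ(k)$ containing $S$ therefore lies in $M$, and $M_k=M$.

Otherwise $k$ inverts a maximal 2-torus of $M$, and so commutes with a four-group $V$ in that torus. Then $V$ normalizes $M_k$ and one of its maximal 2-tori. Some involution $v\in V$ does not invert the latter. By the first case $M_k=M_v=M$. ∎

Assume from now on that $M=G$. By Lemma 8.1, for each nontrivial subtorus $S$ the group $G$ is generated by the $C_G(S_\delta)$. By simplicity it is generated by the $[C_G(S_\delta),S]$.

**Lemma 8.3.** *Every proper active simple section of $G$ is algebraic.*

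*Proof.* Otherwise take a cover $Z$ of a degenerate section with $\rho(Z)$ maximal. By Theorem 1, $S=T_Z$ has Prüfer rank at least two. Some group $[C_G(S_\delta),S]$ is not centralized by $Z$, and it is proper. By Lemma 4.3 it has a nonalgebraic, hence degenerate, simple factor with larger $\rho$. ∎

Directions now refer to $T$. Put $F_\delta=\sigma(G_\delta)$ and $U_\delta=[F_\delta,T]$.

**Lemma 8.4.** *Each $U_\delta$ is trivial.*

*Proof.* Let $H$ be a proper subgroup and $Y$ an active chief factor of $H$ which is simple, hence algebraic. Then $C_H(T_\delta)$ induces on $Y$ the reductive group $C_Y(T_\delta)$. Its solvable normal subgroup $(F_\delta\cap H)^\circ$ induces a central subgroup. So $[(F_\delta\cap H)^\circ,T]$ centralizes all simple chief factors of $H$, and lies in $[\sigma(H),T]$. This gives condition (a) of Lemma 3.2.

Now take $H=C_G(T_\ell)$ with $\delta\in\ell$. On each active simple chief factor, $G_\delta$ induces a semisimple group. Hence $F_\delta=(\sigma(H)\cap G_\delta)^\circ$ and $\sigma(H)_\delta=U_\delta$. This gives (b). So $U=\langle U_\delta\rangle$ is nilpotent.

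Let $\Omega=\langle F_\delta\rangle$. It lies in $UC_G(T)$, so it normalizes $U$. For distinct $\gamma,\delta\in\ell$, the group $C_G(T_\gamma)$ normalizes
$$[\sigma(H),T_\gamma]=\langle U_\epsilon:\epsilon\in\ell\setminus\{\gamma\}\rangle,$$
which contains $U_\delta$. Also $[C_{F_\delta}(T),G_\gamma]\le(\sigma(H)\cap G_\gamma)^\circ=F_\gamma$. Since $F_\delta=U_\delta C_{F_\delta}(T)$, each $C_G(T_\gamma)$ normalizes $\Omega$. Thus $\Omega$ is normal in $G$, and if $U\ne1$ then $U$ is normal as well. So $U=1$. ∎

*Proof of Theorem 3.* We conclude as in Berkman and Borovik [BB]. Let $F$ be a point or a line, and put $L_F=[C_G(T_F),T]$. By Lemma 8.4, the radical of $L_F$ is centralized by $T$, and so is central. By Lemma 8.3, $L_F$ is a perfect central extension of a product of simple algebraic groups. It is therefore a central product of quasisimple algebraic groups [AC].

The torus $T$ induces a maximal 2-torus on $L_F$. So each nontrivial $G_\delta$ is $\mathrm{(P)SL}_2$, and the nontrivial $G_\delta$ with $\delta\in\ell$ are the root $\mathrm{SL}_2$-subgroups of $L_\ell$.

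The Weyl elements of the $G_\delta$ generate a finite reflection group $W$ on the character space of $T$. It is irreducible, since otherwise the $G_\delta$ would fall into two commuting families. An irreducible finite reflection group over $\mathbb Q_2$ of rank greater than three is a Weyl group [CE]. Our generating reflections form a union of conjugacy classes, so they are all the reflections of $W$.

Let $K_1,\dots,K_r$ be the groups $G_\delta$ corresponding to a system of simple reflections. Each pair $K_i,K_j$ is a pair of fundamental root subgroups in an algebraic group of the rank two type prescribed by the Dynkin diagram. The maximal tori $C_{K_i}(T)$ commute, and the base fields agree because the diagram is connected.

The Curtis–Tits theorem, in the form due to Lyons [BB, 2.8], says that a group generated by such a system is a homomorphic image of the simply connected algebraic group with that diagram. The group $\langle K_1,\dots,K_r\rangle$ induces $W$, so it contains every $G_\delta$. Hence it is $G$, and $G$ is algebraic. ∎

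## 9. Afterword

The torus matters because its weights live in characteristic zero. The decompositions of §2 hold equally for an elementary abelian 2-group. But its weights may fill an entire projective space over $\mathbb F_2$, and then no Sylvester–Gallai theorem is available. Thus the method gives nothing for a single involutory automorphism.

The absence of fusion is used in three ways: for the decompositions of §2, to exclude algebraic sections, and in Lemma 2.6. In a group with fusion, the configuration reached at the end of §7 should yield a projective geometry rather than a contradiction. What is missing is a general form of Lemmas 2.2 and 2.3.

**Problem.** Can the $L^*$-hypothesis, and the alternative of a strongly embedded subgroup, be removed from Theorem 3?

## References

[AB] T. Altınel and J. Burdges, On analogies between algebraic groups and groups of finite Morley rank, *J. London Math. Soc.* 78 (2008).

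[ABC] T. Altınel, A. Borovik and G. Cherlin, *Simple Groups of Finite Morley Rank*, Amer. Math. Soc., 2008.

[AC] T. Altınel and G. Cherlin, On central extensions of algebraic groups, *J. Symbolic Logic* 64 (1999).

[BB] A. Berkman and A. Borovik, A generic identification theorem for groups of finite Morley rank, *J. London Math. Soc.* 69 (2004).

[BBC] A. Borovik, J. Burdges and G. Cherlin, Involutions in groups of finite Morley rank of degenerate type, *Selecta Math.* 13 (2007).

[BBN] A. Borovik, J. Burdges and A. Nesin, Uniqueness cases in odd-type groups of finite Morley rank, *J. London Math. Soc.* 77 (2008).

[BC1] J. Burdges and G. Cherlin, Semisimple torsion in groups of finite Morley rank, *J. Math. Logic* 9 (2009).

[BC2] J. Burdges and G. Cherlin, $L^*$-groups of odd type with restricted 2-toral actions I. High Prüfer 2-rank, preprint, 2022.

[BN] A. Borovik and A. Nesin, *Groups of Finite Morley Rank*, Oxford Univ. Press, 1994.

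[BoBu] A. Borovik and J. Burdges, Definably linear groups of finite Morley rank, arXiv:0801.3958.

[Bu1] J. Burdges, A signalizer functor theorem for groups of finite Morley rank, *J. Algebra* 274 (2004).

[Bu2] J. Burdges, Signalizers and balance in groups of finite Morley rank, *J. Algebra* 321 (2009).

[CE] A. Clark and J. Ewing, The realization of polynomial algebras as cohomology rings, *Pacific J. Math.* 50 (1974).

[Ch] G. Cherlin, Around the algebraicity problem in odd type, *Model Theory* 3 (2024).

[DJ] A. Deloro and É. Jaligot, Involutive automorphisms of $N^\circ_\circ$-groups of finite Morley rank, *Pacific J. Math.* 285 (2016).

[Fr] O. Frécon, Sous-groupes anormaux dans les groupes de rang de Morley fini résolubles, *J. Algebra* 229 (2000).

[GK] J. Geelen and M. Kroeker, A Sylvester–Gallai-type theorem for complex-representable matroids, arXiv:2212.03307.

[HW] E. Hrushovski and F. Wagner, Counting and dimensions, in *Model Theory with Applications to Algebra and Analysis*, vol. 2, Cambridge Univ. Press, 2008.

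[LP] M. Larsen and R. Pink, Finite subgroups of algebraic groups, *J. Amer. Math. Soc.* 24 (2011).

[MP] D. Macpherson and A. Pillay, Primitive permutation groups of finite Morley rank, *Proc. London Math. Soc.* 70 (1995).

[Po] B. Poizat, Quelques modestes remarques à propos d'une conséquence inattendue d'un résultat surprenant de Monsieur Frank Olaf Wagner, *J. Symbolic Logic* 66 (2001).

[PW] B. Poizat and F. Wagner, Liftez les Sylows! Une suite à "Sous-groupes périodiques d'un groupe stable", *J. Symbolic Logic* 65 (2000).
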